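\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Rev}{R_{\mathrm{ev}}}
\numberwithin{equation}{section}

\begin{document}

\title{Invariable generation and subgroups of index two, via the link condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan constructed a torsion-free group that is invariably generated by two elements and has a subgroup of index $2$ that is not invariably generated. We give a short proof of his theorem, in its full form, which uses neither hyperbolic groups nor small cancellation theory. The group is obtained by gluing discs and strips to an infinite rose, and the verification comes down to the link condition for $2$-complexes.
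\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is \emph{invariably generated} by a subset $S$ if the only subgroup meeting the conjugacy class of every element of $S$ is $G$ itself. One calls $G$ an \emph{IG} group if it has such a subset, and a \emph{FIG} group if it has a finite one. Thus a group fails to be IG exactly when it is covered by the conjugates of a proper subgroup.

The terminology is due to Dixon \cite{Dix}. For infinite groups these properties were studied by Wiegold \cite{Wie1,Wie2} and by Kantor, Lubotzky and Shalev \cite{KLS}, who asked whether they are inherited by subgroups of finite index. Counterexamples were found independently by Minasyan \cite{Min} and by Goffer and Lazarovich \cite{GL}. The purpose of this note is to give a simpler proof of the more precise of the two results.

\begin{thm}[{Minasyan \cite[Theorem 1.3]{Min}}]\label{thm:main}
There are a torsion-free group $G$ and elements $a,b\in G$ for which the subgroups $N=\langle a^2,b,aba^{-1}\rangle$ and $H=\langle a^2,b\rangle$ have the following properties.
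\begin{itemize}
\item[(i)] $G=\langle xax^{-1},yby^{-1}\rangle$ for all $x,y\in G$.
\item[(ii)] $|G:N|=2$.
\item[(iii)] $H$ is free with basis $\{a^2,b\}$, and $|N:H|=\infty$.
\item[(iv)] Every element of $N$ is conjugate in $N$ to an element of $H$.
\end{itemize}
In particular, $G$ is FIG and its normal subgroup $N$ of index $2$ is not IG.
\end{thm}

Both earlier constructions rest on Ol'shanskii's small cancellation theory over hyperbolic groups \cite{Ols}. Minasyan uses its refinement \cite{Min05}, which preserves quasiconvex subsets, together with combination theorems for HNN-extensions \cite{BF,KM}, and he keeps track of centralizers and conjugacy at every step. Goffer and Lazarovich work with Ol'shanskii's theory directly and maintain an additional ``hexagon property''; their group has torsion. The only outside results needed here are the standard facts about piecewise Euclidean complexes listed in Theorem~\ref{thm:standard}. The papers \cite{Min,GL} also construct finitely generated IG groups that are not FIG. We do not reprove that separate result.

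\subsection{Idea of the proof}
We look for $G$ in the form $K\rtimes\langle a\rangle$, where $K$ is the fundamental group of a $2$-complex and $a$ is induced by an automorphism with a single fixed point $v$. We begin with the rose whose petals are the elements $a^nba^{-n}$, $n\in\Z$. At every finite stage the complex is non-positively curved, and the even petals lie in a locally convex subcomplex $Y$. This keeps $H$ free and of infinite index.

The key point is that $\langle a\rangle$ acts on the link of $v$ freely and with finite quotient. So two directions at $v$ can be moved arbitrarily far apart by applying a power of $a$ to one of them, and then a corner of angle slightly less than $\pi$ can be inserted between them without violating the link condition. A disc with many such corners forces a given element of $K$ into $\langle a,gbg^{-1}\rangle$. A strip with such corners on one side conjugates a given element of $N$ into $H$. We perform countably many of these gluings and pass to the limit.

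The subgroups $H$ and $N$ are Minasyan's. The plan of alternately conjugating elements into $H$ and imposing generation is that of \cite{Min,GL}, and a similar plan was used earlier by Osin \cite{Osi}. Goffer and Lazarovich also obtain their group as a semidirect product, with an involution in place of $a$. The link condition, and the idea of producing exotic groups by repeatedly gluing cells to non-positively curved spaces, go back to Gromov \cite[Section 4]{Gro}. Gluing flat cylinders along geodesics is a standard device \cite[Chapter II.11]{BH}, and relators containing large distinct powers of a generator are familiar from small cancellation theory over free products.

\section{Preliminaries}

\subsection{Notation and terminology}
We write $x^y=yxy^{-1}$ and $H^y=yHy^{-1}$. For a path $p$, we denote its reverse by $\overline p$, its length by $|p|$, and its homotopy class relative to the endpoints by $[p]$.

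A \emph{complex} is a connected cell complex of dimension at most $2$, built from Euclidean segments and convex polygons of finitely many isometry types \cite[Chapter I.7]{BH}. It need not be locally finite, cells need not be embedded, and the sides of a polygon may be subdivided. The \emph{link} $\Lk(x,X)$ of a vertex $x$ is a metric graph. Its vertices are the directions of the edges leaving $x$, and its edges correspond to the angles of the polygons at $x$, with these angles as lengths. Points in different components of a link are at infinite distance. Links of other points are defined by subdividing. If a path passes through $x$, its \emph{turn} there is the pair of points of $\Lk(x,X)$ given by its backward and forward directions.

\subsection{Non-positively curved complexes}
A complex is \emph{non-positively curved} if every embedded cycle in the link of every vertex has length at least $2\pi$.

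\begin{thm}\label{thm:standard}
Let $X$ be a non-positively curved complex with a vertex $v$.
\begin{enumerate}[(a)]
\item The local geodesics in $X$ are the piecewise linear paths all of whose turns consist of two directions at distance at least $\pi$ in the link \cite[Chapter I.7]{BH}.
\item The universal cover $\widetilde X$ is a complete $\mathrm{CAT}(0)$ space. Hence each $c\in\pi_1(X,v)$ is represented by a unique local geodesic $\gamma_c$ from $v$ to $v$, which is constant if and only if $c=1$ \cite[II.5.2, II.5.6, II.4.1, II.1.4]{BH}.
\item A cellular isometry of $\widetilde X$ either fixes a point or translates some geodesic line by a positive distance \cite{Bri}, \cite[II.6.8]{BH}.
\end{enumerate}
\end{thm}

A connected subcomplex $Y\subseteq X$ is \emph{locally convex} if, for every vertex $y\in Y$, each arc in $\Lk(y,X)$ that meets $\Lk(y,Y)$ exactly in its two endpoints has length at least $\pi$. This condition, like the condition on cycles, is automatic at points that are not vertices. So neither is affected by subdivision.

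\begin{lemma}\label{lem:convex}
Let $Y$ be a locally convex subcomplex of a non-positively curved complex $X$, and let $v\in Y$ be a vertex. Then $\pi_1(Y,v)\to\pi_1(X,v)$ is injective, and $\gamma_c\subseteq Y$ for every $c$ in its image.
\end{lemma}

\begin{proof}
The links of $Y$ are subgraphs of those of $X$, so $Y$ is non-positively curved. An arc of length less than $\pi$ in $\Lk(y,X)$ with endpoints in $\Lk(y,Y)$ stays in $\Lk(y,Y)$. By Theorem~\ref{thm:standard}(a), local geodesics of $Y$ are therefore local geodesics of $X$. Now apply Theorem~\ref{thm:standard}(b) to both complexes.
\end{proof}

\subsection{Admissible pairs}
Let $R$ be the rose with vertex $v$ and with petals of length $1$ indexed by $\Z$. Let $\alpha$ be the isometry taking each petal to the next one, and let $\Rev$ be the union of the even petals.

\begin{defn}\label{def:adm}
An \emph{admissible pair} $(X,Y)$ consists of a non-positively curved complex $X\supseteq R$, equipped with an extension of $\alpha$ to a cellular isometry, and a subcomplex $Y\supseteq\Rev$, such that
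\begin{itemize}
\item[(A1)] $\langle\alpha\rangle$ acts freely on $X\setminus\{v\}$, with finitely many orbits of cells;
\item[(A2)] $\alpha^2Y=Y$ and $Y\cap\alpha Y=\{v\}$;
\item[(A3)] $Y$ is locally convex and retracts onto $\Rev$.
\end{itemize}
An \emph{extension} of $(X,Y)$ is an admissible pair $(X',Y')$ in which $X'$ contains a subdivision of $X$, compatibly with $\alpha$.
\end{defn}

The pair $(R,\Rev)$ is admissible, because the links of $R$ are discrete. For an admissible pair we set
\[K(X)=\pi_1(X,v),\qquad G(X)=K(X)\rtimes\langle a\rangle,\]
where $a$ has infinite order and $[p]^a=[\alpha p]$. The group $G(X)$ is countable, and an extension induces a homomorphism $G(X)\to G(X')$. We use the same letter for an element and for its images under such maps. Let $b\in K(X)$ be the class of the petal with index $0$, and put
\[B(X)=\langle b^{a^{2i}}\mid i\in\Z\rangle,\qquad H(X)=\langle a^2,b\rangle=B(X)\rtimes\langle a^2\rangle.\]

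\begin{lemma}\label{lem:free}
If $(X,Y)$ is admissible, then $H(X)$ is free with basis $\{a^2,b\}$, the loop $\gamma_b$ lies in $Y$, and $B(X)\cap B(X)^a=\{1\}$.
\end{lemma}

\begin{proof}
By (A3) and Lemma~\ref{lem:convex}, $\pi_1(\Rev,v)$ embeds in $K(X)$. So the elements $b^{a^{2i}}$ form a free basis of $B(X)$, which gives the first claim. The same lemma shows that $\gamma_c\subseteq Y$ for $c\in B(X)$, and hence that $\gamma_c\subseteq\alpha Y$ for $c\in B(X)^a$. If both hold then $\gamma_c$ is constant, by (A2).
\end{proof}

\subsection{The link of the fixed vertex}\label{ss:link}
Let $(X,Y)$ be admissible. Any finitely many locally geodesic segments in $X$ can be made into edge paths by an $\alpha$-invariant subdivision. Indeed, by (A1), the translates of these segments meet each cell in finitely many linear pieces. The data $\hgt$, $\e$ and $D$ introduced below will always be fixed \emph{after} such a subdivision has been made.

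Write $L=\Lk(v,X)$ and $L_Y=\Lk(v,Y)$. The group $\langle\alpha\rangle$ acts freely on $L$, with finitely many orbits of vertices and edges. Also $\alpha^2L_Y=L_Y$ and $L_Y\cap\alpha L_Y=\emptyset$. Choose a vertex $\zeta$ in each orbit, taking it in $L_Y$ whenever possible, and define the \emph{height} by $\hgt(\alpha^n\zeta)=n$. The \emph{span} of a pair of vertices $\{\xi,\eta\}$ is $|\hgt(\xi)-\hgt(\eta)|$; it is invariant under $\alpha$. By our choice,
\begin{equation}\label{eq:even}
\text{every vertex of $L_Y$ has even height.}
\end{equation}
Fix $\e\in(0,\pi/3]$ such that every edge of $L$ has length at least $2\e$. A path of length at most $2\pi$ in $L$ has at most $\pi/\e$ edges, and the spans of edges are bounded. So we can fix $D\ge0$ such that
\begin{equation}\label{eq:far}
\text{two vertices of $L$ with span greater than $D$ are at distance greater than $2\pi$.}
\end{equation}

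\begin{lemma}\label{lem:exponents}
Let $\xi,\eta$ be vertices of $L$, let $k\ge4$ and $m$ be even integers, let $r\in\{0,1\}$ and let $M\ge0$. There are integers $n_0,\dots,n_k$, with $n_0=0$ and $n_k=m$, such that the $k$ pairs $\{\alpha^{n_{i-1}}\xi,\alpha^{n_i}\eta\}$ have distinct spans, all greater than $M$ and congruent to $r$ modulo $2$.
\end{lemma}

\begin{proof}
Put $e=\hgt(\eta)-\hgt(\xi)$. The spans are the absolute values of the integers $s_i=n_i-n_{i-1}+e$, which can be prescribed freely subject to $s_1+\dots+s_k=m+ke$. Choose distinct $s_1,\dots,s_{k-1}$ of parity $r$, all greater than $M+|m+ke|$. Then $s_k$ also has parity $r$, and $|s_k|$ exceeds each of them.
\end{proof}

\subsection{Attaching surfaces}
Let $P$ be a piecewise Euclidean surface, possibly disconnected, each component of which has non-empty boundary. Suppose that $\langle\alpha\rangle$ acts freely on $P$ by cellular isometries, with finitely many orbits of cells. Let $\varphi\colon\partial P\to X$ be an equivariant map taking edges isometrically to edges, and put $X'=X\cup_\varphi P$. Clearly $X'$ satisfies (A1).

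Each vertex $z\in\partial P$ contributes a \emph{new arc} $A_z$ to the link of $\varphi(z)$. Its length is the angle of $P$ at $z$, and its endpoints form the turn of $\varphi$ at $z$. If $\varphi(z)=v$, we call the span of this turn the span of $z$.

\begin{lemma}\label{lem:glue}
Suppose that the angle at each interior vertex of $P$ is at least $2\pi$, and that each vertex $z\in\partial P$ is declared to be of one of the following two types.
\begin{itemize}
\item \emph{Straight:} the angle at $z$ is at least $\pi$, and $\varphi$ is locally geodesic at $z$.
\item \emph{A corner:} the angle at $z$ is at least $\pi-\e$, $\varphi(z)=v$, and the span of $z$ is greater than $D$ and different from the span of every vertex of $\varphi^{-1}(v)$ outside the orbit of $z$.
\end{itemize}
Then $X'$ is non-positively curved. Moreover, if $x$ is a vertex of $X$, then an arc of length less than $\pi$ in $\Lk(x,X')$ joining two vertices of $\Lk(x,X)$ either lies in $\Lk(x,X)$ or equals $A_z$ for a corner $z$.
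\end{lemma}

\begin{proof}
The link of a vertex outside $X$ is a circle of length at least $2\pi$. So let $x$ be a vertex of $X$, and let $C$ be an embedded cycle in $\Lk(x,X')$. If $C$ contains no new arc then $|C|\ge2\pi$, because $X$ is non-positively curved. If it contains three or more then $|C|\ge3(\pi-\e)\ge2\pi$.

Suppose that $C$ contains exactly one new arc $A_z$. The rest of $C$ joins the endpoints of $A_z$ in $\Lk(x,X)$. If $z$ is straight, both parts have length at least $\pi$. If $z$ is a corner, the rest of $C$ is longer than $2\pi$, by \eqref{eq:far}.

Suppose that $C$ contains exactly two new arcs $A_z$ and $A_{z'}$. If $z$ and $z'$ are both straight then $|C|\ge2\pi$. Otherwise $x=v$ and, say, $z$ is a corner. The two arcs do not have the same pair of endpoints: either their spans differ, or $z'=\alpha^nz$ with $n\ne0$, in which case the heights of the endpoints are shifted by $n$. Hence $C$ also contains an edge of $L$, and $|C|\ge2(\pi-\e)+2\e=2\pi$.

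Finally, suppose that an arc as in the last claim does not lie in $\Lk(x,X)$. Then it contains some $A_z$, and $z$ is a corner because $|A_z|<\pi$. Any further new arc or edge of $L$ would bring its length up to at least $\pi$.
\end{proof}

\section{A FIG group with a non-IG subgroup of index two}

We apply Lemma~\ref{lem:glue} twice, first to discs and then to strips.

\begin{prop}\label{prop:disc}
Let $(X,Y)$ be admissible and let $u,c\in K(X)$, with $c\ne1$. Then there is an extension $(X',Y)$ such that $u\in\langle a,c\rangle$ in $G(X')$.
\end{prop}

\begin{proof}
We may assume that $u\ne1$. Subdivide $X$ so that $\gamma_c$ and $\gamma_u$ are edge paths, and fix $\hgt$, $\e$ and $D$. Let $\eta,\xi\in L$ be the initial directions of $\gamma_c$ and $\overline{\gamma_c}$ respectively. Choose $n$ so large that the turns at both junctions of the loop
\[\omega=\gamma_c\cdot\alpha^n\gamma_u\cdot\gamma_c\]
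have span greater than $D$. By \eqref{eq:far}, $\omega$ is a local geodesic. The initial directions of $\omega$ and $\overline\omega$ are again $\eta$ and $\xi$.

Take two isosceles triangles, with bases of lengths $|\omega|$ and $|\gamma_c|$, and with legs of a common length so large that all base angles are at least $(\pi-\e)/2$. Choose an even $k\ge4$ such that $k$ times the smaller apex angle is at least $2\pi$. Let $T_0$ be the first triangle and let $T_1,\dots,T_{k-1}$ be copies of the second. Glue them cyclically along their legs to form a disc $\Delta$, whose central angle is at least $2\pi$.

Let $M\ge D$ bound the spans of the turns of $\omega$ at $v$; these include the turns of $\gamma_c$. Take $n_0,\dots,n_k$ from Lemma~\ref{lem:exponents}, with $m=0$ and $r=1$. Define $\varphi\colon\partial\Delta\to X$ by mapping the base of $T_0$ along $\omega$, and the base of $T_i$ along $\alpha^{n_i}\gamma_c$ for $1\le i<k$. Put
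\[P=\Z\times\Delta,\qquad \alpha(j,x)=(j+1,x),\qquad \varphi(j,x)=\alpha^j\varphi(x).\]
Declare the endpoints of the bases to be corners. They form $k$ orbits, represented by vertices with turns $\{\alpha^{n_{i-1}}\xi,\alpha^{n_i}\eta\}$, $1\le i\le k$. The other boundary vertices are straight, and those mapped to $v$ have span at most $M$. So Lemma~\ref{lem:glue} applies to $X'=X\cup_\varphi P$.

Every corner has odd span, so by \eqref{eq:even} its arc does not join two vertices of $L_Y$. By the last claim of Lemma~\ref{lem:glue}, $Y$ is still locally convex in $X'$. Thus $(X',Y)$ is admissible. The disc $\Delta$ gives the relation
\[c\,u^{a^n}c\cdot c^{a^{n_1}}\cdots c^{a^{n_{k-1}}}=1\]
in $G(X')$, and therefore $u\in\langle a,c\rangle$.
\end{proof}

\begin{prop}\label{prop:strip}
Let $(X,Y)$ be admissible and let $f=ca^m$, where $c\in K(X)$ and $m$ is even. Then there are an extension $(X',Y')$ and an element $t\in K(X')$ such that $f\in H(X')^t$.
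\end{prop}

\begin{proof}
Regard $\widetilde X$ as the space of homotopy classes of paths starting at $v$. Then $f$ acts on it by the cellular isometry $[p]\mapsto[\gamma_c\cdot\alpha^mp]$.

Suppose first that $f$ fixes a point $[p]$. If $m=0$ then $f=1$. If $m\ne0$ then $p$ ends at $v$, by (A1). In that case $t=[p]\in K(X)$ satisfies $c\,t^{a^m}=t$, that is, $f=ta^mt^{-1}$. Either way we can take $(X',Y')=(X,Y)$.

Otherwise $f$ translates a geodesic line by some $\ell>0$, by Theorem~\ref{thm:standard}(c). This line projects to a local geodesic $\gamma\colon\R\to X$ with $\gamma(s+\ell)=\alpha^m\gamma(s)$, and there is a path $p$ from $v$ to $\gamma(0)$ such that
\begin{equation}\label{eq:axis}
c=[\,p\cdot\gamma|_{[0,\ell]}\cdot\overline{\alpha^mp}\,].
\end{equation}

\smallskip
\noindent\emph{The strip.} By Lemma~\ref{lem:free}, the loop $\beta=\gamma_b$ is non-constant and lies in $Y$. Choose an even $k\ge4$ with $\ell/k\le|\beta|$, and let $\delta_i$ be the restriction of $\gamma$ to $[i\ell/k,(i+1)\ell/k]$, for $i\in\Z$. Subdivide $X$ so that $\beta$ and $\delta_0,\dots,\delta_{k-1}$, and hence all $\delta_i$, are edge paths. Then fix $\hgt$, $\e$ and $D$.

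Let $\eta,\xi\in L_Y$ be the initial directions of $\beta$ and $\overline\beta$. The turns of $\beta$ and $\gamma$ at $v$ lie in finitely many orbits, so their spans are bounded by some $M\ge D$. Take $n_0,\dots,n_k$ from Lemma~\ref{lem:exponents}, with $r=0$, and extend the sequence to all $i\in\Z$ by $n_{i+k}=n_i+m$. By \eqref{eq:even}, every $n_i$ is even.

Take an isosceles trapezoid with top of length $|\beta|$ and bottom of length $\ell/k$, so tall that its top angles are at least $(\pi-\e)/2$. Its bottom angles are at least $\pi/2$. Attach a square along its bottom, and glue copies of the resulting tile, indexed by $i\in\Z$, side by side. This gives a strip $S$ in which every interior vertex has angle at least $2\pi$. Define $\varphi\colon\partial S\to X$ by mapping the top of the $i$th tile along $\alpha^{n_i}\beta$ and its bottom along $\delta_i$. If $\sigma$ is the shift of $S$ by $k$ tiles, then $\varphi\sigma=\alpha^m\varphi$. We may therefore put
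\[P=(\Z\times S)\big/\big((j,\sigma x)\sim(j+m,x)\big),\qquad \alpha(j,x)=(j+1,x),\qquad \varphi(j,x)=\alpha^j\varphi(x).\]
The action of $\langle\alpha\rangle$ on $P$ is free, and its quotient is the compact annulus $S/\langle\sigma\rangle$. Since $m$ is even, each component of $P$ is \emph{even} or \emph{odd}, according to the parity of $j$.

Declare the endpoints of the tops of the tiles to be corners. As before, they form $k$ orbits, represented by vertices with turns $\{\alpha^{n_{i-1}}\xi,\alpha^{n_i}\eta\}$, $1\le i\le k$. The other boundary vertices are straight, and those mapped to $v$ have span at most $M$. So Lemma~\ref{lem:glue} applies to $X'=X\cup_\varphi P$.

\smallskip
\noindent\emph{The subcomplex.} Let $Y'$ be the union of $Y$ and the trapezoids, but not the squares, of the even components of $P$. These trapezoids meet $X$ only along their tops, which are mapped into $Y$. Hence $Y'$ retracts onto $Y$ and satisfies (A2). We check that it is locally convex.

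A vertex of $Y'$ outside $Y$ is a bottom vertex of a trapezoid. The part of its link outside $Y'$ comes from two squares, so it is an arc of length $\pi$. If $y$ is a vertex of $Y$, then $\Lk(y,Y')$ is the union of $\Lk(y,Y)$ and some new arcs. Suppose that an arc of length less than $\pi$ meets $\Lk(y,Y')$ exactly in its endpoints. These must be vertices of $\Lk(y,Y)$. By Lemma~\ref{lem:glue} and the local convexity of $Y$ in $X$, the arc is $A_z$ for a corner $z$. If $z$ lies in an even component, then $A_z\subseteq\Lk(v,Y')$. If it lies in an odd component, then the endpoints of $A_z$ belong to $\alpha L_Y$, which is disjoint from $L_Y$. Both cases are impossible, so $(X',Y')$ is admissible.

\smallskip
\noindent\emph{The conjugacy.} Let $q$ be the path in $X'$ that runs from $\gamma(0)$ to $v$ up the left side of tile $0$ of $\{0\}\times S$. The right side of tile $k-1$ is then $\alpha^mq$. Tiles $0,\dots,k-1$ provide a homotopy
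\[\gamma|_{[0,\ell]}\simeq q\cdot\alpha^{n_0}\beta\cdots\alpha^{n_{k-1}}\beta\cdot\overline{\alpha^mq}.\]
Set $t=[p\cdot q]\in K(X')$ and $h=b^{a^{n_0}}\cdots b^{a^{n_{k-1}}}\in H(X')$. By \eqref{eq:axis} we have $c=t\,h\,(t^{-1})^{a^m}$, and so $f=t(ha^m)t^{-1}\in H(X')^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an admissible pair $(X,Y)$, call a triple
\[(u,g,f)\in K(X)\times G(X)\times\big(K(X)\rtimes\langle a^2\rangle\big)\]
a \emph{task} for $X$. There are countably many of them. Fix a list $(i_n,j_n)_{n\ge0}$ of all pairs of non-negative integers, with $i_n\le n$.

We construct admissible pairs $(X_n,Y_n)$, starting from $(R,\Rev)$, and enumerate the tasks for each $X_n$ as soon as it is defined. Given $(X_n,Y_n)$, let $(u,g,f)$ be the image of the $j_n$th task for $X_{i_n}$. The element $c=b^g\in K(X_n)$ is non-trivial, by Lemma~\ref{lem:free}. Apply Proposition~\ref{prop:disc} to $u$ and $c$, and then Proposition~\ref{prop:strip} to $f$. The result is $(X_{n+1},Y_{n+1})$.

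Let $G$, $K$, $B$ and $H$ be the direct limits of the groups $G(X_n)$, $K(X_n)$, $B(X_n)$ and $H(X_n)$. Then $G=K\rtimes\langle a\rangle$ and $H=\langle a^2,b\rangle=B\rtimes\langle a^2\rangle$. Put $N=K\rtimes\langle a^2\rangle$. Every triple in $K\times G\times N$ is the image of a task, and every task has been treated. Hence
\begin{equation}\label{eq:limit}
K\subseteq\langle a,b^g\rangle\ \text{ for all } g\in G,\qquad\text{and}\qquad N=\bigcup_{t\in K}H^t.
\end{equation}

The first statement gives $G=\langle a,b^g\rangle$ for all $g$. Since $\langle a^x,b^y\rangle=\langle a,b^{x^{-1}y}\rangle^x$, this proves (i). In particular $G=\langle a,b\rangle$. The subgroup $N$ has index $2$ and contains $b$ but not $a$, so it is generated by $a^2$, $b$ and $b^a$. Thus it is the subgroup named in the theorem, and (ii) holds. The second statement in \eqref{eq:limit} gives (iv).

Any equality in $G$ already holds in some $G(X_n)$. So Lemma~\ref{lem:free} shows that $\{a^2,b\}$ is a free basis of $H$ and that $H\cap H^a\cap K=B\cap B^a=\{1\}$. As $K$ is infinite, $H\cap H^a$ has infinite index in $G$. Therefore so does $H$, and (iii) follows.

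Finally, an element of finite order in $G$ lies in $K\subseteq N$. By (iv) it is conjugate into the free group $H$, so it is trivial.
\end{proof}

\begin{rem}
The same proof works for every index $d\ge2$, as anticipated in \cite[Remark 3.2]{Min}. Replace $a^2$ by $a^d$, and read ``even'' and ``odd'' as ``divisible by $d$'' and ``not divisible by $d$''. In (A2) require $\alpha^dY=Y$ and $Y\cap\alpha^jY=\{v\}$ for $0<j<d$. In Lemma~\ref{lem:exponents} take $s_i\equiv r\pmod d$, so that the spans are congruent to $\pm r$. The outcome is a torsion-free group, invariably generated by $\{a,b\}$, whose normal subgroup $K\rtimes\langle a^d\rangle$ of index $d$ is not IG.
\end{rem}

\end{document}
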